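\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{procedure}[theorem]{Procedure}

\newcommand{\eqT}{\equiv_{\mathrm T}}
\newcommand{\leT}{\leq_{\mathrm T}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cL}{\mathcal L}

\title{Iterated Extensions of Properly $n$-REA Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an $n$-REA set $A$, let $\rho_k(A)$ be the least $m$ such that every set $k$-REA in $A$ has $m$-REA degree. We show that if $A$ is properly $n$-REA, then either $\rho_k(A)=n+k$ for all $k\geq1$, or $\rho_k(A)=n+k-1$ for all $k\geq 1$. The second alternative occurs exactly for $n\geq3$, and it then occurs for a low set. Thus a conjecture of Cholak and Hinman, which Cholak and Gerdes refuted for $n=3$, fails for every $n\geq 3$, but never by more than one level.
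\end{abstract}

\maketitle

\section{Introduction}

The REA hierarchy of Jockusch and Shore \cite{JS} counts the relative enumerations needed to produce a set. A set is REA in $A$ if it has the form $A\oplus W$ with $W$ r.e.\ in $A$. The only set $0$-REA in $A$ is $A$ itself, and a set is $(k+1)$-REA in $A$ if it is REA in a set that is $k$-REA in $A$. When $A=\emptyset$ we just say $k$-REA.

We ask how far up this hierarchy one can climb from a given set in a given number of steps.

\begin{definition}
For $n\geq 1$, a set is \textbf{properly $n$-REA} if it is $n$-REA and does not have $(n-1)$-REA degree. If $A$ is $n$-REA for some $n$, then $\rho_k(A)$ is the least $m$ such that every set $k$-REA in $A$ has $m$-REA degree.
\end{definition}

If $A$ is properly $n$-REA then $n\leq\rho_k(A)\leq n+k$. The equality $\rho_1(A)=n+1$ says that $A$ can be extended to a properly $(n+1)$-REA set. At the first two levels this is always possible.

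\begin{theorem}[Soare and Stob \cite{SS} for $n=1$; Cholak and Hinman \cite{CH} for $n=2$]\label{thm:small}
If $n\in\{1,2\}$ and $A$ is properly $n$-REA, then $\rho_1(A)=n+1$.
\end{theorem}

Cholak and Hinman proved more. For these two values of $n$ and every $k\geq1$, they found a set $D$, $k$-r.e.\ in $A$, such that $A\oplus D$ does not have $(n+k-1)$-REA degree. The degree of such a join is $k$-REA in $A$ \cite{JS}, so $\rho_k(A)=n+k$. They conjectured that their theorem holds for all $n$. Cholak and Gerdes found a counterexample.

\begin{theorem}[Cholak and Gerdes \cite{CG}]\label{thm:CG}
There is a properly $3$-REA set $A\in\Delta^0_2$ with $\rho_1(A)=3$.
\end{theorem}

This leaves open how badly the conjecture can fail. Two or more steps might be lost, or the first step might succeed and a later one fail. We show that neither happens, and we determine all the possible sequences $(\rho_k(A))_{k\geq1}$.

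\begin{theorem}\label{thm:main}
Let $n\geq1$ and let $A$ be properly $n$-REA. Then one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\rho_k(A)=n+k$ for all $k\geq1$.
\item $\rho_k(A)=n+k-1$ for all $k\geq1$.
\end{enumerate}
Alternative \textup{(a)} occurs for every $n$. Alternative \textup{(b)} occurs if and only if $n\geq3$, and for each such $n$ it occurs with $A$ low.
\end{theorem}

The proof combines Theorem~\ref{thm:small} with two constructions. The first, which is the main new ingredient, shows that the second step is never lost. It needs no assumption about the arithmetical complexity or the approximations of $A$.

\begin{theorem}\label{thm:second}
Let $A$ be any set and $N\geq1$. If every set $2$-REA in $A$ has $N$-REA degree, then every set REA in $A$ has $(N-1)$-REA degree.
\end{theorem}

The second construction strengthens Theorem~\ref{thm:CG}.

\begin{theorem}\label{thm:low}
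For every $n\geq3$ there is a low properly $n$-REA set $A$ such that every set REA in $A$ has $n$-REA degree.
\end{theorem}

Without lowness, Theorem~\ref{thm:low} can be obtained by relativizing the construction of \cite{CG} to $\emptyset^{(n-3)}$, but for $n\geq4$ the resulting sets are not $\Delta^0_2$. Our direct proof uses the central idea of \cite{CG}: repeat an attempt at diagonalization until two attempts agree, giving priority according to the order in which changes arrive. We implement it with a single stack.

A variant of the first construction gives the corrected form of the conjecture in its original terms. By Theorem~\ref{thm:main}, the bound is optimal for every $n\geq3$ and every $k$.

\begin{proposition}\label{prop:kre}
If $n,k\geq1$ and $A$ is properly $n$-REA, then there is a set $D$, $k$-r.e.\ in $A$, such that $A\oplus D$ does not have $(n+k-2)$-REA degree.
\end{proposition}

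In Section~\ref{sec:background} we represent $n$-REA degrees by nested tree orders on stages. Section~\ref{sec:overview} outlines both constructions and proves the combinatorial lemma behind the first. The constructions are carried out and verified in Sections~\ref{sec:second} and~\ref{sec:low}, and Section~\ref{sec:final} assembles the results.

\section{Background}\label{sec:background}

\subsection{Notational Conventions}

Our notation mostly follows \cite{Soare}. We identify sets with their characteristic functions and write $\sqsubseteq$ for the initial segment relation. For a functional $\Phi$, the string $\Phi_t(\sigma)$ is the output produced in $t$ steps, using only queries below $t$ that $\sigma$ answers. A number is \textbf{large} if it exceeds the current stage and all numbers mentioned so far in the construction, including all oracle queries.

The degrees $k$-REA in $A$ depend only on the degree of $A$. They increase with $k$, and they are closed under finite joins, since we may join level by level. We also use the relativized Sacks splitting theorem \cite{Sacks}, \cite[Chapter VII]{Soare}: if $W$ is r.e.\ in $A$, then $W$ is the disjoint union of sets $W_0,W_1$ which are r.e.\ in $A$ and satisfy $(A\oplus W_i)'\eqT A'$.

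A \textbf{tree order} is a partial order $\preceq$ on $\omega$ (or an initial segment of $\omega$) which is contained in $\leq$, has least element $0$, and linearly orders each set $\{s:s\preceq t\}$. The elements of this set, including $t$, are the \textbf{ancestors} of $t$. The greatest ancestor other than $t$ is its \textbf{parent} $t^-$. The \textbf{string} $\sigma(t)$ is the characteristic function of the set of ancestors of $t$, restricted to $[0,t]$. Thus $s\preceq t$ if and only if $\sigma(s)\sqsubseteq\sigma(t)$. A \textbf{path} is an infinite chain closed under ancestors. If $P$ is a path, then $t\in P$ if and only if $\sigma(t)\sqsubseteq P$.

\subsection{$n$-REA Sets and Systems of Stages}

The next definition abstracts the finite levels of Montalb\'an's apparent true stage relations \cite{Mon}; see also \cite{DGHT}. Condition $(\clubsuit)$ is his. We include proofs of the facts we need.

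\begin{definition}\label{def:system}
An \textbf{$n$-system} is a sequence $\leq_0,\dots,\leq_n$ of computable tree orders on $\omega$ with the following properties.
\begin{enumerate}
\item $\leq_0$ is the usual order, and ${\leq_{j+1}}\subseteq{\leq_j}$ for $j<n$.
\item[$(\clubsuit)$] If $s\leq t\leq_j u$ and $s\leq_{j+1}u$, then $s\leq_{j+1}t$.
\item $\leq_n$ has a path.
\end{enumerate}
The strings and the path of the system are those of $\leq_n$.
\end{definition}

\begin{lemma}\label{lem:paths}
In an $n$-system each $\leq_j$ has a unique path $P_j$. We have $P_{j+1}\subseteq P_j\leT P_{j+1}$, and
\[
s\in P_{j+1}\iff s\leq_{j+1}t\text{ for all }t\in P_j\text{ with }t\geq s.
\]
Consequently $P_j$ has $j$-REA degree.
\end{lemma}

\begin{proof}
The $\leq_j$-ancestors of the members of a $\leq_{j+1}$-path form a $\leq_j$-path computable from it. So all the orders have paths, and $P_0=\omega$. Suppose $P_j$ is unique and $P$ is a $\leq_{j+1}$-path, so $P\subseteq P_j$. If $s\in P$ and $s\leq t\in P_j$, choose $u\geq t$ in $P$; then $(\clubsuit)$ gives $s\leq_{j+1}t$. Conversely, if $s\leq_{j+1}t$ for all $t\geq s$ in $P_j$, then taking $t\in P$ shows $s\in P$. Hence $P$ is unique, and its complement is r.e.\ in $P_j$.
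\end{proof}

For the converse we use Dekker's nondeficiency stages \cite{Dekker}.

\begin{lemma}\label{lem:dekker}
Let $\preceq$ be a computable tree order. Let $W[t]\subseteq[0,t)$ be uniformly computable, with $W[s]\subseteq W[t]$ whenever $s\preceq t$. Uniformly in these data there is a computable tree order ${\preceq^*}\subseteq{\preceq}$ such that:
\begin{enumerate}
\item if $s\leq t\preceq u$ and $s\preceq^*u$, then $s\preceq^*t$;
\item if $W[t]=W[t^-]$, where $t^-$ is the $\preceq$-parent of $t$, then $t^-\preceq^*t$;
\item if $P$ is a $\preceq$-path and $W=\bigcup_{t\in P}W[t]$, then $\preceq^*$ has a path $P^*\subseteq P$ with $P^*\eqT P\oplus W$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $a(0)=0$ and $a(t)=\min\bigl((W[t]\setminus W[t^-])\cup\{t\}\bigr)$. Let $s\preceq^*t$ if $s\preceq t$ and $a(s)\leq a(u)$ whenever $s\preceq u\preceq t$. This is a tree order satisfying (1) and (2).

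Along $P$ the function $a$ tends to infinity. Hence
\[
P^*=\{s\in P: a(s)\leq a(u)\text{ for all }u\in P\text{ with }u\geq s\}
\]
is a $\preceq^*$-path. A member $s$ of $P$ is in $P^*$ exactly when $W[s]\res a(s)=W\res a(s)$. So $P^*\leT P\oplus W$ and $W\leT P^*$. Finally, $P^*$ computes its closure $P$ under $\preceq$-ancestors.
\end{proof}

Start with $\leq$ and apply the lemma $n$ times, each time letting $W[t]$ be the part of a given relatively r.e.\ set enumerated in $t$ steps with oracle $\sigma(t)$. This yields an \emph{effective list of $n$-systems whose paths represent all the $n$-REA degrees}. The same argument works relative to any oracle.

We build systems one stage at a time, as follows.

\begin{lemma}\label{lem:add}
Suppose tree orders $\leq_0,\dots,\leq_n$ on $[0,t)$ satisfy \textup{(1)} and $(\clubsuit)$ of Definition~\ref{def:system}. Let $q_0=t-1$ and $q_{j+1}\leq_{j+1}q_j$ for $j<n$. These conditions still hold after making $q_j$ the $\leq_j$-parent of $t$ for each $j$.
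\end{lemma}

\begin{proof}
If $s\leq_{j+1}q_{j+1}$ then $s\leq_{j+1}q_j$, so the orders remain nested. If also $s\leq t'\leq_jq_j$, then $s\leq_{j+1}t'$ by $(\clubsuit)$ on $[0,t)$. This covers the nontrivial new instances of $(\clubsuit)$.
\end{proof}

The next lemma is the analogue for systems of the bound on flip-flops in \cite{CG}.

\begin{lemma}\label{lem:alt}
In any system, suppose $u_0<\dots<u_d$ with $d\geq1$, that $u_0\not\leq_ju_1$, and that $u_l\leq_ju_{l+2}$ for all $l\leq d-2$. Then $d\leq j$, and $u_l\not\leq_{j-l}u_{l+1}$ for all $l<d$.
\end{lemma}

\begin{proof}
Suppose $u_l\not\leq_{j-l}u_{l+1}$. Then $j-l\geq1$, because $\leq_0$ is the usual order. If $l\leq d-2$ then $u_l\leq_{j-l}u_{l+2}$, so $(\clubsuit)$ gives $u_{l+1}\not\leq_{j-l-1}u_{l+2}$. The lemma follows by induction.
\end{proof}

Lastly, a path can be recovered from bounds on its members.

\begin{lemma}\label{lem:bounds}
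Let $S$ be the path of an $N$-system. From numbers $d_0<\dots<d_N$ such that $S$ meets every interval $(d_l,d_{l+1}]$, we can uniformly compute $S\cap[0,d_0]$.
\end{lemma}

\begin{proof}
Let $S_j$ be the $\leq_j$-path. We compute $S_j\cap[0,d_{N-j}]$ by induction on $j$, starting from $S_0=\omega$. A number $s\leq d_{N-j-1}$ is in $S_{j+1}$ if and only if $s\leq_{j+1}t$ for all $t\in S_j\cap[s,d_{N-j}]$. Necessity follows from Lemma~\ref{lem:paths}. For sufficiency, take $t\in S\cap(d_{N-j-1},d_{N-j}]$.
\end{proof}

\section{Construction Overview}\label{sec:overview}

\subsection{Overview of Theorem~\ref{thm:second}}

Let $B$ be REA in $A$ and not of $(N-1)$-REA degree. As in \cite{SS,CH}, the argument is nonuniform. We build finitely many sets $B\oplus Z_c$ of degree $2$-REA in $A$, and show that one of them does not have $N$-REA degree.

A requirement confronts $N$-systems, one for each $c$, whose paths are claimed to be equivalent to the sets $B\oplus Z_c$. If the requirement acts forever, then $B$ computes these paths. We arrange that in this case the join $X$ of the $\leq_{N-1}$-paths computes $B$. This is a contradiction, since $X$ has $(N-1)$-REA degree.

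By Lemma~\ref{lem:bounds}, it is enough to send $X$ a sequence of sufficiently large numbers. To send one, we first wait until each system offers a stage $p_c$ that computes a witness to be outside our set. Later we put the witness into a number of the sets, and then remove it from all but two. In exactly those two systems, $p_c$ is off the $\leq_N$-path. This event is r.e.\ in $X$, so $X$ can wait for it to happen twice.

The difficulty is that $X$ may see the event too early. The next lemma shows that if $X$ waits a little longer, then some choice of the two systems makes it wait as long as we like.

\subsection{Delaying a Signal}\label{sec:delay}

Fix $h\geq1$ and put $r=2h+2$ and $M=rh+1$. Suppose that for each $i<r$ we have a system with orders $\leq_0,\dots,\leq_h$ and a number $p_i$. We use the same symbols for the orders of the different systems. A number $u>p_i$ is \textbf{marked} in system $i$ if $p_i\not\leq_hu$, and \textbf{unmarked} otherwise. By $(\clubsuit)$,
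\begin{equation}\label{eq:marked}
\text{if $p_i<u\leq_{h-1}u'$ and $u$ is marked, then $u'$ is marked.}
\end{equation}

\begin{definition}
Given sets $R_i$ for $i<r$, let $t_0$ be the least $t\geq\max_ip_i$ such that, for at least two values of $i$, the set $R_i$ has a member $\leq t$ that is marked in system $i$. Let $t_{l+1}$ be the least $t$ such that every $R_i$ meets $(t_l,t]$. The \textbf{delay} of $(R_i)_{i<r}$ is $t_M$, if this exists.
\end{definition}

When the delay exists, it can be computed from the $p_i$ and the $R_i$ without examining larger numbers.

\begin{lemma}\label{lem:delay}
Let $\theta\geq\max_ip_i$. For each $i<r$ let $x_i,y_i>\theta$, with $x_i$ unmarked and $y_i$ marked. We can effectively find a two-element set $I\subseteq r$ with the following property. If the $\leq_{h-1}$-path $R_i$ of system $i$ contains $y_i$ for $i\in I$ and $x_i$ for $i\notin I$, then the delay of $(R_i)_{i<r}$ exists and exceeds $\theta$.
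\end{lemma}

\begin{proof}
Let $E_i$ be the set of $\leq_{h-1}$-ancestors of $x_i$ in $(p_i,\theta]$. These are all unmarked, by \eqref{eq:marked}. Let $F_i$ be the set of marked $\leq_{h-1}$-ancestors of $y_i$ in $(p_i,\theta]$. For $u\leq\theta$ define
\[
\chi(u)=\{i<r:\text{the greatest member of $(E_i\cup F_i)\cap[0,u]$ exists and lies in $F_i$}\}.
\]
Thus $\chi(0)=\emptyset$. If the membership of $i$ in $\chi(u)$ changes at $u_0<\dots<u_d$, then these numbers lie alternately in $F_i$ and $E_i$, beginning with $F_i$. Both sets are $\leq_{h-1}$-chains, and $u_0\not\leq_{h-1}u_1$ by \eqref{eq:marked} if $d\geq 1$. So Lemma~\ref{lem:alt} gives $d\leq h-1$.

It follows that $\chi$ changes at most $rh$ times and takes at most $rh$ nonempty values. Since $\binom r2>rh$, we can choose a two-element set $I$ that is not a value of $\chi$.

Let the $R_i$ be as in the statement. They are infinite and two of them contain marked numbers, so the delay exists. Suppose $t_M\leq\theta$. As $M>rh$, the function $\chi$ is constant on one of the intervals $(t_l,t_{l+1}]$ with $l<M$. Choose $v_i\in R_i$ in this interval for each $i$.

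If $i\notin I$, then $R_i\cap(p_i,\theta]=E_i$. So $v_i\in E_i$ and $i\notin\chi(v_i)$. This also shows that the two sets $R_i$ with marked members $\leq t_0$ are those with $i\in I$. For these $i$, the number $v_i$ is marked by \eqref{eq:marked}, so $v_i\in F_i$ and $i\in\chi(v_i)$. Hence the constant value of $\chi$ is $I$, a contradiction.
\end{proof}

Two further issues shape the construction. First, $X$ needs the numbers $p_c$ in order to compute a delay. We therefore prepare witnesses $N+1$ rounds ahead, in $N+2$ separate families of sets, so that earlier signals tell $X$ where the later ones are.

Second, removals of witnesses must be enumerated by $A$ rather than by $B$, or we would be taking three steps from $A$. A removal may thus be made on the basis of a wrong approximation to $B$. We reduce to the case $B'\eqT A'$ and use Robinson's guessing technique \cite{Rob}, so that each signal suffers only finitely many such errors.

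\subsection{Overview of Theorem~\ref{thm:low}}

Here we build a tree order whose path has the required degree. To defeat an $(n-1)$-system we alternate $n$ times between two incomparable branches and apply Lemma~\ref{lem:alt}. Meanwhile, each relatively r.e.\ set gives a refinement of our order by Lemma~\ref{lem:dekker}, and we must fit this refinement into an $n$-system.

The alternation will be affordable if it starts from stages $s_0<s_1$ with $s_0\leq_{n-1}s_1$ in each of the finitely many systems we must respect. This is our form of the agreement in \cite{CG}. To obtain it we try one branch after another, record the relevant changes on each, and stop when a stored record is repeated. The search uses the orders $\leq_{n-2}$, $\leq_{n-1}$ and $\leq_n$, which is why we need $n\geq3$.

\section{The Second Step}\label{sec:second}

In this section we prove Theorem~\ref{thm:second}. Assume that every set $2$-REA in $A$ has $N$-REA degree, and suppose that $B=A\oplus W$, with $W$ r.e.\ in $A$, does not have $(N-1)$-REA degree. Split $W$ by Sacks's theorem. The $(N-1)$-REA degrees are closed under joins, so one of the two halves is also a counterexample. We may therefore assume that $B'\eqT A'$.

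\subsection{General Framework}

By Lemma~\ref{lem:dekker} relative to $A$, we may replace $B$ by $A\oplus T$, where $T$ is the path of an $A$-computable $1$-system $(\leq,\trianglelefteq)$. Call the members of $T$ \textbf{true stages}. By Lemma~\ref{lem:paths}, $s$ is true if and only if $s\trianglelefteq t$ for all $t\geq s$. Let $\beta_t$ be the join of $A\res(t+1)$ with the $\trianglelefteq$-string of $t$, so that $\beta_t\sqsubseteq B$ when $t$ is true.

By assumption $B$ has $N$-REA degree. Fix a computable $N$-system with path $S\eqT B$, and fix reductions in both directions.

We use Section~\ref{sec:delay} with $h=N$, so $r=2N+2$. Let $C=(N+2)\times r$. For $m\in\omega$ let $C_m=\{m\bmod(N+2)\}\times r$, which we identify with $r$.

The construction is $A$-computable. For each $c\in C$ it enumerates a set $V_c$ and issues \textbf{axioms} $\langle z,v\rangle$, where $z$ is a \textbf{witness} and $v$ is a \textbf{guard}. Put
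\[
D_c=\{z:\text{some axiom $\langle z,v\rangle$ with $v\notin V_c$ is issued for $c$ at a true stage}\}
\]
and $Z_c=V_c\oplus D_c$. Both $V_c$ and the complement of $T$ are r.e.\ in $A$, and $D_c$ is r.e.\ in $B\oplus V_c$. So the degree of $B\oplus Z_c$ is $2$-REA in $A$.

Let $V_c[t]$ consist of the numbers enumerated at \emph{any} stage before $t$. Let $D_c[t]$ consist of those $z$ for which an axiom $\langle z,v\rangle$ with $v\notin V_c[t]$ was issued at a \emph{proper $\trianglelefteq$-ancestor} of $t$. Put $Z_c[t]=V_c[t]\oplus D_c[t]$.

An index $e$ specifies, for each $c\in C$, functionals $\Phi_c,\Psi_c$ and an $N$-system from our effective list, with path $Y_c$ and strings $\sigma_c(u)$. The requirements are
\[
\cQ_e:\qquad \text{for some }c\in C,\quad \Phi_c(B,Z_c)\neq Y_c\ \text{ or }\ \Psi_c(Y_c)\neq D_c.
\]
If they are all met, then some $B\oplus Z_c$ does not have $N$-REA degree, which is the contradiction we seek. Relative to $e$, we say that $u$ is \textbf{confirmed} for $c$ at stage $t$ if $\sigma_c(u)\sqsubseteq\Phi_{c,t}(\beta_t,Z_c[t])$.

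Each requirement has a module, also denoted $\cQ_e$. At stage $t>0$ every module begins in the state it had at the end of the $\trianglelefteq$-parent of $t$. The least $e<t$ whose module can take a step does so. We say that this module \textbf{acts}, and all modules of greater index are initialized. The choice of large numbers takes account of all earlier stages, true or not.

We also enumerate an auxiliary set $U$, r.e.\ in $A$. By the recursion theorem we know its index. Since $B'\eqT A'$, we obtain a total $A$-computable function $g$ with values in $\{0,1\}$ such that $\lim_tg(s,t)$ exists for every $s$, and
\[
\lim_tg(s,t)=1\iff\langle s,u\rangle\in U\text{ for some true }u.
\]
To \textbf{test $t$ for $s$}, enumerate $\langle s,t\rangle$ into $U$ and find the least $t'\geq t$ such that $g(s,t')=1$ or $t\not\trianglelefteq t'$. The test is \textbf{passed} if $t\trianglelefteq t'$. The search always halts, and a true stage always passes.

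\subsection{Module $\cQ_e$}

The module works in rounds, and round $m$ concerns only the sets with $c\in C_m$. After initialization it runs
\[
\mathrm{Prepare}(0),\ \dots,\ \mathrm{Prepare}(N),
\]
and then, for $m=0,1,2,\dots$ in turn,
\[
\mathrm{Prepare}(m+N+1),\ \mathrm{Signal}(m).
\]
So round $m$ is finished before the next round with the same family $C_m$ begins. In the procedures below, $c$ ranges over $C_m$, $t$ is the current stage, and a wait ends when its condition holds for all these $c$ simultaneously. We suppress $m$ in some of the notation and put $d_{-1}=0$.

\begin{procedure}[Prepare$(m)$]\leavevmode
\begin{enumerate}[label=(P\arabic*)]
\item Choose a large witness $z_m$.
\item Wait for confirmed numbers $p_c$ such that $\Psi_{c,t}(\sigma_c(p_c))$ gives the value $0$ at $z_m$. Call them the \textbf{anchors} of round $m$. Then choose a large number $\lambda_m$.
\end{enumerate}
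\end{procedure}

\begin{procedure}[Signal$(m)$]\leavevmode
\begin{enumerate}[label=(S\arabic*)]
\item Let $\theta_m$ be the least $\theta\in S$ such that $\theta>d_{m-1}$, $\theta>\max_cp_c$, and the fixed reduction computes $B\res\lambda_{m+N+1}$ from $S\res\theta$. This number is found by a search with oracle $B$. Wait until the search halts within $t$ steps with oracle $\beta_t$, and use the value found.

\item Wait for confirmed numbers $x_c>\theta_m$ with $p_c\leq_Nx_c$. Then choose large guards $v_c$ and issue the axioms $\langle z_m,v_c\rangle$. Call this stage $s$ the \textbf{opening} of round $m$.

\item If $v_c\in V_c[t]$ for some current guard $v_c$, make a \textbf{repair}: replace each such guard by a new large one, issue the corresponding axiom for $z_m$, and remain in (S3).

Otherwise wait for confirmed numbers $y_c>\theta_m$ with $p_c\not\leq_Ny_c$. When they appear, test $t$ for $s$. If the test fails, end the stage without changing any state. If it is passed, obtain $I\subseteq C_m$ from Lemma~\ref{lem:delay}, and enumerate $v_c$ into $V_c$ for each $c\notin I$. Put $u_c=y_c$ for $c\in I$ and $u_c=x_c$ for $c\notin I$, and go to (S4).

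\item Wait for confirmed numbers $w_c$ with $u_c\leq_Nw_c$, such that the delay of the sets $\{u:u\leq_{N-1}w_c\}$ exists and is at most $\min_cw_c$. Let $d_m$ be this delay.
\end{enumerate}
\end{procedure}

\subsection{Verification}

The state at a true stage is inherited from the preceding true stage, so the true stages carry a single $B$-computable run of the modules. Unless we say otherwise, actions and variables refer to this run. Apart from influencing the choice of large numbers, false stages affect it only by enumerating guards.

\begin{lemma}\label{lem:repairs}
Each round has only finitely many repairs.
\end{lemma}

\begin{proof}
Let $s$ be its opening. Every repair is caused by a different stage passing a test for $s$. If a true stage is tested for $s$, then it passes and the module leaves (S3). All later stages descend from this one, so there are no further tests for $s$. If no true stage is tested for $s$, then $g(s,t')=0$ for all sufficiently large $t'$, and only finitely many stages pass.
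\end{proof}

\begin{lemma}\label{lem:preserve}
Suppose that $\cQ_e$ is not initialized at any true stage after $s_0$, and consider a round $m$ begun after $s_0$.
\begin{enumerate}
\item The anchors remain confirmed at all true stages for as long as the round has not been opened.
\item If the module leaves \textup{(S3)}, then the numbers $u_c$ are confirmed at all later true stages, by fixed computations. The same holds for the $w_c$ once they are found.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s$ be a true stage at which the module acts on confirmed numbers in round $m$, and let $c\in C_m$. The computations query only numbers below $s$. We claim that at later true stages, $Z_c[t]\res s$ can differ from $Z_c[s]\res s$ only at the positions of $z_m$ and its guards.

Witnesses and guards chosen at or after $s$ are too large to matter, so consider those chosen earlier. Every stage after $s$ descends from $s$. Hence a number is never acted on again if it was chosen at a false stage, or belongs to a finished or abandoned round. This includes all numbers of lower priority modules, which are initialized at $s$.

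A higher priority module does not act at true stages after $s_0$, so it issues no further axiom that counts at a true stage. Suppose that one of the guards it holds at $s$ were enumerated at a later false stage. Then it would need a repair at the next true stage, and $\cQ_e$ would be initialized. This proves the claim.

Before the opening, $z_m$ has no axioms from true stages, and its guards are chosen after the anchors are found. This gives (1). After (S3), nothing more is done to $z_m$ or its guards, and for $c\in I$ nothing is done when leaving (S3). So the computations for the $w_c$, and for $y_c$ with $c\in I$, are preserved. For $c\notin I$, all guards in the true-stage axioms for $z_m$ are now in $V_c$, so $z_m$ is outside $D_c[t]$, as it was at the opening. These guards are too large to affect the computation for $x_c$, which is therefore restored permanently.
\end{proof}

\begin{lemma}\label{lem:finite}
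Each module acts at only finitely many true stages.
\end{lemma}

\begin{proof}
Suppose $e$ is least such that $\cQ_e$ acts at infinitely many true stages, and consider the run after its last initialization. By Lemma~\ref{lem:repairs} it completes every round. Let $R_c$ be the $\leq_{N-1}$-path of the system with index $c$, and let $X=\bigoplus_{c\in C}R_c$. By Lemma~\ref{lem:paths}, $X$ has $(N-1)$-REA degree. We reach a contradiction by showing $X\eqT B$.

Fix $c$ and consider the numbers $w_c$ from the rounds $m$ with $c\in C_m$. By Lemma~\ref{lem:preserve}, any two are confirmed at a common stage, so they are $\leq_N$-comparable. They are unbounded, since $w_c>\theta_m\geq\lambda$ for any fixed $\lambda$ once $m$ is large enough.\footnote{Indeed $\theta_m>\max_c p_c$, and the anchors are unbounded because $\Psi_c(\sigma_c(p_c))$ must be defined at the large number $z_m$ and, by the usual convention, a computation from a finite string $\sigma$ is run for at most $|\sigma|$ steps. We adopt this convention for the functionals $\Psi_c$.} Their ancestors therefore form a path, which must be $Y_c$. The run is $B$-computable, so $Y_c\leT B$. Hence $X\leT B$.

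In each round $m$, the numbers $u_c$ and $w_c$ thus lie on $Y_c\subseteq R_c$. Consequently $d_m$ is the delay of $(R_c)_{c\in C_m}$ for the anchors of round $m$, and Lemma~\ref{lem:delay} gives
\[
d_{m-1}<\theta_m<d_m,\qquad\theta_m\in S.
\]

We now compute $S$ from $X$. Take as finite parameters the last initialization of $\cQ_e$ and the anchors of rounds $0,\dots,N$. Suppose we know the anchors of rounds $m,\dots,m+N$. Using $X$, compute $d_m,\dots,d_{m+N}$. Lemma~\ref{lem:bounds} then gives $S\cap[0,d_m]$, which suffices to compute $B\res\lambda_{m+N+1}$.

The number $\lambda_{m+N+1}$ was chosen large at the end of Prepare$(m+N+1)$. So this part of $B$ answers all the queries needed to simulate the construction up to that point, and to recognize the true stages in it. The simulation yields the anchors of round $m+N+1$, and we repeat with $m+1$. Since $d_m\to\infty$, we get $B\eqT S\leT X$.
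\end{proof}

\begin{lemma}\label{lem:met}
Every requirement $\cQ_e$ is met.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:finite}, each witness receives finitely many axioms at true stages. So $Z_c[t]$ converges pointwise to $Z_c$ along the true stages. Suppose $\Phi_c(B,Z_c)=Y_c$ and $\Psi_c(Y_c)=D_c$ for all $c$. Then each member of $Y_c$ is confirmed at all sufficiently large true stages. Conversely, a number confirmed permanently by a fixed computation lies on $Y_c$.

By Lemma~\ref{lem:finite}, $\cQ_e$ eventually waits forever at one step of some round $m$, with no interference from higher priority modules. We show that each wait ends.

At (P2) we have $z_m\notin D_c$, so any sufficiently large $p_c\in Y_c$ will do. The search in (S1) halts. At (S2), Lemma~\ref{lem:preserve} gives $p_c\in Y_c$, so any sufficiently large $x_c\in Y_c$ will do.

If the module waits forever at (S3) without further repairs, then $z_m\in D_c$ for every $c\in C_m$. As $\Psi_c(\sigma_c(p_c))$ gives the value $0$ at $z_m$, we have $p_c\notin Y_c$. So any sufficiently large $y_c\in Y_c$ will do, and a true stage at which they appear passes the test.

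At (S4), Lemma~\ref{lem:preserve} gives $u_c\in Y_c$. By Lemma~\ref{lem:delay} the delay of the $\leq_{N-1}$-paths exists, so any sufficiently large $w_c\in Y_c$ will do.
\end{proof}

This completes the proof of Theorem~\ref{thm:second}.

\section{Low Sets That Cannot Be Extended}\label{sec:low}

In this section we prove Theorem~\ref{thm:low}. Fix $n\geq3$.

\subsection{General Framework}

We build a computable tree order $\preceq$, with strings $\sigma(t)$, by choosing the parent $t^-$ at each stage $t>0$. Unless otherwise specified, $t^-=t-1$. We will obtain a path $P$, and $A$ will be an $n$-REA set of the same degree.

An index $e$ specifies functionals $\Phi,\Psi$ and an $(n-1)$-system from our list, with path $X$ and strings $\xi(u)$. The module $\cR_e$ ensures that $\Phi(P)\neq X$ or $\Psi(X)\neq P$. The module $\cL_e$ preserves a convergent jump computation $J^P(e)$. The priority order is $\cL_0,\cR_0,\cL_1,\cR_1,\dots$, and a module that acts initializes all modules of lower priority.

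We approximate the sets $W_i^P$ along the tree. Put $W_i[0]=\emptyset$ and $W_i[t]=W_i[t^-]$, with one exception. At an odd stage $t$, look for the least $\langle i,x\rangle<t$ such that $x\notin W_i[t-1]$ and $x$ is enumerated into $W_i^{\sigma(t-1)}$ within $t$ steps. If there is one, add $x$ to $W_i[t]$. Let $\preceq^i$ be the tree order obtained from these approximations by Lemma~\ref{lem:dekker}.

\subsection{Module $\cR_e$}

The module is \textbf{running} from the time it starts until it is next initialized. It has a \textbf{base} stage $b$, and its run is divided into \textbf{visits}. It first \textbf{searches} and then makes at most $n-1$ \textbf{returns}.

For $i\leq e$ and $t\succeq b$, let
\[
\delta_i(t)=\max\{s\leq b:s\preceq^it\}.
\]
By Lemma~\ref{lem:dekker}(1), $\delta_i(t)\preceq^ib$.

While searching, the module keeps a \textbf{history} $\eta$ of the current visit. This is a finite sequence of pairs $(i,\delta)$, and a pair with first coordinate $i$ is called an \textbf{$i$-record}. Order histories lexicographically, with a proper initial segment counting as smaller. Write $\eta\wedge\eta'$ for the longest common initial segment. Then
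\begin{equation}\label{eq:lex}
\eta\leq\eta'\leq\eta''\quad\Longrightarrow\quad\eta\wedge\eta''\sqsubseteq\eta'.
\end{equation}

The module also keeps a \textbf{stack} of pairs $(s,\eta')$, each consisting of the last stage and the final history of an earlier visit. Going up the stack, the stages increase and the histories strictly decrease. All these histories are at least the current history.

A \textbf{response} at an even stage $t$, to a visit that began at stage $v$, is a number $u$ greater than all earlier responses in this run such that
\[
\xi(u)\sqsubseteq\Phi_t(\sigma(t-1))\qquad\text{and}\qquad\sigma(v)\sqsubseteq\Psi_t(\xi(u)).
\]

\begin{procedure}[Even stages]
At an even stage $t>0$, the highest priority module of index less than $t$ to which one of the following applies acts.
\begin{enumerate}
\item $\cL_e$ has not acted since it was last initialized, and $J^{\sigma(t-1)}(e)$ converges within $t$ steps. It acts only by initializing the lower priority modules.

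\item $\cR_e$ is not running. It starts with base $b=t-1$ and an empty stack, and begins a visit with empty history and $t^-=b$.

\item $\cR_e$ is searching and has a response. The current visit ends at $t-1$, with history $\eta$, say.
\begin{enumerate}
\item If the top of the stack has the form $(s,\eta)$, then the search is over. Put $s_0=s$ and $s_1=t-1$. Make the first return by beginning a visit with $t^-=s_0$.
\item Otherwise push $(t-1,\eta)$, and begin a visit with empty history and $t^-=b$.
\end{enumerate}

\item $\cR_e$ has made exactly $l-1$ returns, where $2\leq l\leq n-1$, and has a response. The current visit ends at $s_l=t-1$. Make the $l$-th return by beginning a visit with $t^-=s_{l-1}$.
\end{enumerate}
\end{procedure}

\begin{procedure}[Odd stages]
Suppose a number is added to $W_i[t]$ at the odd stage $t$. The highest priority searching module $\cR_e$ with $e\geq i$ and $\delta_i(t)<\delta_i(t-1)$, if there is one, acts. It appends $(i,\delta_i(t))$ to its history, and then pops every stack entry whose history is smaller than the new history.
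\end{procedure}

In this last situation, $\delta_i(t)$ is the $\preceq^i$-parent of $t$. Indeed, this parent is a $\preceq^i$-ancestor of $t-1$, and $\delta_i$ decreases exactly when the parent is less than $\delta_i(t-1)$.

\subsection{Verification}

Two facts follow by simultaneous induction on $t$.
\begin{itemize}
\item If $\cR_e$ is running at $t$ with base $b$, then $b\preceq t$.
\item If a module acts at $s$, and no module of the same or higher priority acts in $(s,t]$, then $s\preceq t$.
\end{itemize}
For the first, $\cR_e$ only chooses parents that descend from $b$. For the second, every lower priority module running after $s$ has base at least $s$. In particular, each stage of a visit descends from the first stage of that visit.

During a search, $\delta_i(t)$ is the value in the last $i$-record of the current history, or $b$ if there is no $i$-record. This is true when a visit begins, and a decrease at an odd stage is either recorded or causes the module to be initialized. At any other even stage $t$ of the visit, $t^-$ is no earlier than the module's last action, and $\delta_i(t)=\delta_i(t^-)$ by Lemma~\ref{lem:dekker}(2).

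\begin{lemma}\label{lem:lowfinite}
Each module acts finitely often. The set $P$ of those $s$ with $s\preceq t$ for all $t\geq s$ is a low path, and $W_i^P=\bigcup_{t\in P}W_i[t]$ for all $i$.
\end{lemma}

\begin{proof}
Suppose the modules of higher priority have finished acting. Then $\cL_e$ acts at most once more. For $\cR_e$, the base $b$ is now fixed, and the values in successive $i$-records of a history decrease. So there are finitely many possible histories, and each visit has finitely many actions.

Number the possible histories in increasing order. Give the stack the weight $\sum2^j$, summed over the numbers $j$ of its histories. A visit that does not end the search adds its final history to the stack and removes only smaller ones. So the weight strictly increases from one visit to the next, and there are finitely many visits in the search. At most $n-1$ returns follow.

The final base of each $\cR_e$ is odd and belongs to $P$, and these bases are unbounded. Hence $P$ is a path containing infinitely many odd stages. Since we always enumerate the least waiting pair, the approximations along $P$ have union $W_i^P$.

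If $\cL_e$ acts at $t$ after its last initialization, then $t-1\in P$, so $J^P(e)$ converges. Conversely, if $J^P(e)$ converges then $\cL_e$ does act after its last initialization. The oracle $\emptyset'$ can find that initialization and decide whether $\cL_e$ acts afterwards. So $P$ is low.
\end{proof}

\begin{lemma}\label{lem:proper}
$P$ does not have $(n-1)$-REA degree.
\end{lemma}

\begin{proof}
Suppose $\Phi(P)=X$ and $\Psi(X)=P$ for the data with index $e$. The first stage of the last visit of $\cR_e$ is in $P$. So this visit has a response at every sufficiently large even $t$ with $t-1\in P$. Since $\cR_e$ does not act on it, the module has made all $n-1$ returns. Fix such a $t$ and put $s_n=t-1$.

For $l\leq n$ let $u_l$ be the response obtained from $\sigma(s_l)$. Then $u_0<\dots<u_n$. By construction $s_l\preceq s_{l+2}$, so $\xi(u_l)$ and $\xi(u_{l+2})$ are both initial segments of $\Phi(\sigma(s_{l+2}))$. Hence $u_l\leq_{n-1}u_{l+2}$.

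The visits ending at $s_0$ and $s_1$ began at distinct children of $b$, whose strings are incompatible. So $\Psi(\xi(u_0))$ and $\Psi(\xi(u_1))$ are incompatible, and $u_0\not\leq_{n-1}u_1$. Lemma~\ref{lem:alt} now gives $n\leq n-1$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:absorb}
For every $i$, the set $P\oplus W_i^P$ has $n$-REA degree.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dekker}, $\preceq^i$ has a path $P^i\subseteq P$ with $P^i\eqT P\oplus W_i^P$. Let $s^*$ be the last stage at which a module of higher priority than $\cR_i$ acts, or $0$ if there is none. All later stages descend from $s^*$. Every $\cR_e$ that acts after $s^*$ has $e\geq i$ and base at least $s^*$.

The computable set $\{s:s\preceq^is^*\}\cup(s^*,\infty)$ is closed under $\preceq^i$-ancestors and contains $P^i$. We define an $n$-system on this set, identified with $\omega$ in increasing order, in which $\leq_n$ is $\preceq^i$. Lemma~\ref{lem:paths} will then complete the proof.

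Up to $s^*$, all the orders are the usual one. For $t>s^*$ we choose parents $q_0,\dots,q_n$, with $q_n$ always the $\preceq^i$-parent of $t$. There are three cases.

\begin{description}
\item[Attachment] Some $\cR_e$ begins a visit of its search at $t$, or appends an $i$-record at $t$. Then $q_n=\delta_i(t)$. Let $q$ be the stage at the top of the updated stack, or the base $b$ if the stack is empty. Put $q_j=t-1$ for $j<n-2$, and $q_{n-2}=q$. Let $q_{n-1}$ be the greatest $u\leq_{n-1}q$ with $\delta_i(t)\preceq^iu$.

\item[Return] Some $\cR_e$ makes its $l$-th return at $t$. Put $q_j=s_l=t-1$ for $j<n-l$, and $q_j=s_{l-1}$ for $j\geq n-l$.

\item[Default] In all other cases put $q_j=t-1$ for $j<n$.
\end{description}

We prove by induction on $t$ that these choices satisfy Lemma~\ref{lem:add}, and that the following hold for each $\cR_e$ with $e\geq i$ that is running at the end of stage $t$.
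\begin{enumerate}[label=(I\arabic*)]
\item $b\leq_{n-1}t$, and $s\leq_{n-1}t$ for the last stage $s\leq t$ at which $\cR_e$ acted.
\item Suppose $\cR_e$ is searching with history $\eta$, and $(s,\eta'')$ is on its stack. Then $s\leq_{n-2}t$. If all the $i$-records of $\eta''$ lie in $\eta\wedge\eta''$, then $s\leq_{n-1}t$.
\item If $\cR_e$ has made exactly $l\geq1$ returns, then $s_l\leq_{n-l-1}t$.
\end{enumerate}
In each case we first check the choices, together with the invariants for the acting module.

\emph{Default.} Here $t^-=t-1$, so $q_n\preceq^it-1$ by Lemma~\ref{lem:dekker}(1), and the choices are permitted. If some $\cR_e$ acts, then it appends a record that is not an $i$-record. This does not change which $i$-records lie in $\eta\wedge\eta''$. So its invariants pass from $t-1$ to $t$.

\emph{Attachment.} We have $q\leq_{n-2}t-1$, either because $q=t-1$, or by (I1) or (I2) at $t-1$. Also $b\leq_{n-1}q$ and $\delta_i(t)\preceq^ib$. So $q_{n-1}$ exists and $b\leq_{n-1}q_{n-1}$. Since $n\geq3$ we have $q_0=t-1$. Thus the choices are permitted and (I1) holds.

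For (I2), let $(q,\eta')$ be the top entry and let $(s,\eta'')$ be any entry, so that $\eta\leq\eta'\leq\eta''$. If $s\neq q$, then $(s,\eta'')$ was on the stack at stage $q$, when the current history was $\eta'$. So $s\leq_{n-2}q\leq_{n-2}t$.

Now suppose that all the $i$-records of $\eta''$ lie in $\eta\wedge\eta''$. By \eqref{eq:lex} they lie in $\eta'\wedge\eta''$, so $s\leq_{n-1}q$ by (I2) at stage $q$, or trivially if $s=q$. They also form an initial part of the sequence of $i$-records of $\eta$, so $\delta_i(t)\leq\delta_i(s)$. Both numbers are $\preceq^i$-ancestors of $b$, whence $\delta_i(t)\preceq^i\delta_i(s)\preceq^is$. By the maximality of $q_{n-1}$, we get $s\leq_{n-1}q_{n-1}\leq_{n-1}t$.

\emph{Return.} By Lemma~\ref{lem:dekker}(2), the $\preceq^i$-parent of $t$ is indeed $s_{l-1}$. The choices are permitted provided $s_{l-1}\leq_{n-l}s_l$. For $l=1$ this is (I2) at $t-1$, since the two histories are equal. For $l>1$ it is (I3) at $t-1$. Now (I3) holds at $t$ because $q_{n-l-1}=s_l$. Also (I1) holds, because $b\leq_{n-1}s_{l-1}=q_{n-1}$.

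It remains to consider a running module $\cR_e$ that does not act at $t$. Let $s$ be its last action. In the default case, $s\leq_{n-1}t-1\leq_{n-1}t$. Otherwise a lower priority module with some base $b'\geq s$ acts, and $s\leq_{n-1}b'\leq_{n-1}t$ by the induction hypothesis and what we have just shown. In either case the invariants of $\cR_e$ pass from $s$ to $t$ by transitivity.
\end{proof}

Taking $W_i^P=\emptyset$ in Lemma~\ref{lem:absorb} shows that there is an $n$-REA set $A\eqT P$. Lemmas~\ref{lem:lowfinite}, \ref{lem:proper} and~\ref{lem:absorb} show that $A$ satisfies Theorem~\ref{thm:low}.

\section{Putting It Together}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $A$ be any set at a finite level of the REA hierarchy. Clearly $1\leq\rho_2(A)\leq\rho_1(A)+1$. Theorem~\ref{thm:second} with $N=\rho_2(A)$ gives the reverse inequality, so
\[
\rho_2(A)=\rho_1(A)+1.
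\]
We show by induction on $k\geq 1$ that $\rho_k(A)=\rho_1(A)+k-1$ for all such $A$. With $B$ ranging over the sets REA in $A$, the inductive step is
\[
\rho_{k+1}(A)=\max_B\rho_k(B)=\max_B\rho_1(B)+k-1=\rho_2(A)+k-1=\rho_1(A)+k.
\]

If $A$ is properly $n$-REA, then $\rho_1(A)$ is $n+1$ or $n$, which gives (a) or (b) respectively. Every $m$-REA set is computable from $\emptyset^{(m)}$, so an $n$-REA set of the degree of $\emptyset^{(n)}$ satisfies (a). Theorem~\ref{thm:small} excludes (b) for $n\leq2$, and Theorem~\ref{thm:low} provides a low example of (b) for each $n\geq3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kre}]
For $k=1$ take $D=\emptyset$. For $k\geq2$ we modify the construction of Section~\ref{sec:second}. Put $N=n+k-2$ and $B=A$, and let every stage be true. Since $N\geq n$, there is an $N$-system with path $S\eqT A$. We now use Section~\ref{sec:delay} with $h=n$, so $r=2n+2$ and the delays in (S4) are computed from $\leq_{n-1}$-ancestors.

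There are no guards, tests or repairs. We take $Z_c=D_c$ and give this set directly by an $A$-computable approximation, starting from $\emptyset$. To \textbf{flip} the witness in $D_c$ is to change the current value of $D_c(z_m)$. Call a confirmed number $u$ \textbf{correct} if $\Psi_{c,t}(\sigma_c(u))$ gives the current value of $D_c(z_m)$. The steps change as follows.
\begin{itemize}
\item In (P2), wait for correct numbers $a_{c,0}$. For $l=1,\dots,k-2$ in turn, flip the witness for all $c\in C_m$ and wait for correct numbers $a_{c,l}>a_{c,l-1}$. Each flip is made at the stage at which the preceding wait ends. The anchors are $p_c=a_{c,k-2}$.
\item In (S2), once the $x_c$ are found, flip the witness for all $c\in C_m$.
\item In (S3), wait for correct numbers $y_c>\theta_m$. Choose $I$ by Lemma~\ref{lem:delay}, and flip the witness for $c\notin I$.
\end{itemize}
Each witness is flipped at most $k$ times, so $D_c$ is $k$-r.e.\ in $A$.

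We must check that Lemma~\ref{lem:delay} applies. While the module is not initialized, its confirming computations can be disturbed only by flips of its own witness, and two flips restore them. Put $a_{c,k-1}=y_c$. Then $a_{c,l}\leq_Na_{c,l+2}$ for $l\leq k-3$. Correctness gives $a_{c,0}\not\leq_Na_{c,1}$. By Lemma~\ref{lem:alt}, $p_c\not\leq_{N-k+2}y_c$, that is, $p_c\not\leq_ny_c$. Since $p_c\leq_Nx_c$, the number $y_c$ is marked and $x_c$ is unmarked, as required.

Lemma~\ref{lem:preserve} holds as before, because the final flip restores the computations for the $x_c$ with $c\notin I$. If a module acted infinitely often, the proof of Lemma~\ref{lem:finite} would make $A$ equivalent to the join of the $\leq_{n-1}$-paths. This is impossible, as $A$ is properly $n$-REA. Finally, if $\Phi_c(A,D_c)=Y_c$ and $\Psi_c(Y_c)=D_c$ for all $c$, then each new wait is ended by sufficiently large members of the $Y_c$. So the proof of Lemma~\ref{lem:met} applies, and some $A\oplus D_c$ does not have $N$-REA degree.
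\end{proof}

\end{document}
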